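# Flat rotation curves from a nonminimally coupled global monopole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nucamendi, Salgado and Sudarsky found numerically that a global monopole with the curvature coupling $\xi\phi^a\phi_aR$ can have bound orbits, with a rotation curve that is roughly flat near its maximum. We prove, from the full nonlinear equations, that the same model has rotation curves that are arbitrarily flat over arbitrarily many decades of radius. The flat velocity is given by $v_*^2=1/(6|\xi|)+\alpha/3$, where $\alpha$ is the deficit angle. The error bounds are explicit and allow for a central black hole. We also prove that the monopole exists for all $\xi<0$ and $0<\alpha<1$, and that it is unique and linearly stable against radial perturbations for $\alpha\le1/6$. The flat velocity is independent of the central mass, and at leading order the bending of light is less than three quarters of that of an isothermal halo.

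PACS numbers: 11.27.+d, 04.40.-b, 98.62.Gq

## I. INTRODUCTION

Stars and gas in the outer parts of many spiral galaxies orbit at a speed that hardly changes with radius [1]. In Newtonian terms this requires a density falling as $r^{-2}$, which is just the profile of a global monopole [2]. In general relativity, however, that energy produces a deficit solid angle and no attraction, and the core of the monopole repels [3].

Nucamendi, Salgado and Sudarsky (NSS) [4,5] proposed to restore attraction by coupling the monopole to curvature:

$$
{\cal L}=\sqrt{-g}\left[\Big(\frac1{16\pi G}+\xi\phi^a\phi_a\Big)R-\frac12(\nabla\phi^a)^2-\frac\lambda4(\phi^a\phi_a-\eta^2)^2\right].\tag{1}
$$

We use their conventions. Lengths are measured in units of $(\eta\sqrt\lambda)^{-1}$, and

$$
\Delta=8\pi G\eta^2,\qquad \alpha=\frac{\Delta}{1+2\xi\Delta}.\tag{2}
$$

Their integrations showed bound orbits for $\xi\lesssim-0.15$. For $\xi=-2$ they obtained a rotation curve (RC) with a broad maximum, with stable orbits ending near $r=9$. Later numerical work combined these monopoles with boson stars [6,7]. Tamaki and Sakai objected that the bound orbits are confined to the core [8]. A different coupling, of $R$ to the whole matter Lagrangian, was studied in [9].

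Another line of work obtains flat RC by adding an independent scalar field. A monopole drives a logarithmic profile in a Brans–Dicke scalar [10], and Lee and Lee showed that this adds a constant to the squared orbital velocity [11]. The same happens in Horndeski theory if the scalar is massless or very light [12]. These results rest on linearized equations, and the restriction matters. Dando and Gregory showed that with a massless dilaton there is generically no regular, asymptotically locally flat solution, while for a massive dilaton they found an extended cloud in linear theory [13].

Here we show that neither an extra field nor a linearization is needed. For $\xi<0$ define

$$
v_*^2=\frac1{6|\xi|}+\frac\alpha3,\qquad \Lambda=6\xi^2\Delta,\qquad L=|\xi|\sqrt{12\alpha}.\tag{3}
$$

Our main result, Eqs. (27)–(28), is that for small $v_*$ and large $\Lambda$ the monopole of the theory (1) has a flat RC of height $v_*$ inside the radius $L$. When $\xi^{-2}\ll\alpha\ll|\xi|^{-1}$, the flat zone spans $\Lambda-O(1)$ e-folds of radius. The two RC displayed by NSS have only $\Lambda=2$ and $\Lambda\simeq3.8$.

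The mechanism combines two known effects. A large curvature coupling enhances the kinetic term of the radial field, as in Higgs inflation [14], where $\xi$ has the opposite sign. The radial field then becomes light, and its own winding drives it logarithmically, as the dilaton is driven in [10,13]. Since $|\phi|$ crosses almost its whole range in the flat zone, one cannot expand about the vacuum. We work instead with exact integral inequalities.

The plan of the article is as follows. Section II gives the field equations. Section III proves existence, with or without a black hole. Section IV establishes the flat RC. Section V treats uniqueness and radial stability, and Section VI the bending of light. Section VII discusses what the model still fails to explain.

## II. THE MONOPOLE AND ITS ROTATION CURVE

We assume $\xi<0$ and $0<\alpha<1$, so that $\Delta=\alpha/(1+2|\xi|\alpha)$. Take $\phi^a=\eta f(r)n^a$, with $n^a$ the radial unit vector, and the metric $ds^2=-N^2dt^2+A^2dr^2+r^2d\Omega^2$. A circular geodesic has velocity $v$ and specific angular momentum $\ell$ given by [5]

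$$
v^2=\frac{d\ln N}{d\ln r},\qquad \ell^2=\frac{r^2v^2}{1-v^2}.\tag{4}
$$

It is stable if $d\ell^2/dr>0$.

The function $F=1+2\xi\Delta f^2$ is positive for $f\le1$. In terms of $\tilde g=Fg$, the Lagrangian (1) is, up to a constant factor and a divergence,

$$
\sqrt{-\tilde g}\left[\tfrac12\tilde R-\tfrac12(\tilde\nabla\chi)^2-\tfrac12H(\tilde\nabla n^a)^2-U\right].\tag{5}
$$

Here $d\chi^2=\frac32(d\ln F)^2+\Delta\,df^2/F$, with $\chi=0$ at $f=0$, and

$$
H=\frac{\Delta f^2}{F},\qquad U=\frac{\Delta(\alpha-H)^2}{4\alpha^2},\qquad e^{2\psi}\equiv\frac1F=1+2|\xi|H.\tag{6}
$$

As $f$ goes from $0$ to $1$, $H$ increases from $0$ to $\alpha$. Its derivative $\Gamma=dH/d\chi$ satisfies

$$
\Gamma^2=\frac{4H(1+2|\xi|H)^2}{1+bH},\qquad b=24\xi^2 .\tag{7}
$$

It follows that

$$
\Gamma=\sqrt6\,\theta w,\qquad \frac{d\psi}{d\chi}=\frac\theta{\sqrt6},\qquad\text{where}\quad \theta^2=\frac{bH}{1+bH},\quad w=\frac1{6|\xi|}+\frac H3 .\tag{8}
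$$

The functions $\theta$, $w$ and $\Gamma$ increase with $H$, and $w=v_*^2$ at $H=\alpha$.

We write

$$
d\tilde s^2=-e^{2\nu}dt^2+\frac{d\rho^2}B+\rho^2d\Omega^2,\qquad e^{2\nu}=e^{2\delta}B,\qquad r=\rho e^\psi,\quad N=e^{\nu+\psi}.\tag{9}
$$

Nothing is lost by using $\rho$ as a coordinate. The matter in (5) obeys the null energy condition, so $\rho$ is concave along outgoing radial light rays, and it increases strictly if it is unbounded. A prime will denote $d/d\rho$ and a dot $\rho\,d/d\rho$.

Define $W=H+\rho^2U$ and $s=\Delta\rho^2(\alpha-H)/(2\alpha^2)$. Then

$$
\rho^2U=\tfrac12 s(\alpha-H),\qquad W_\chi=\Gamma(1-s).\tag{10}
$$

With $I=\rho e^\delta B$ and $P=I\dot\chi$, the static Einstein and scalar equations are

$$
I'=e^\delta(1-W),\qquad P'=e^\delta\,\Gamma(1-s),\qquad \dot\delta=\tfrac12\dot\chi^2 .\tag{11}
$$

The first two give

$$
B\ddot\chi+(1-W)\dot\chi=W_\chi .\tag{12}
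$$

Solutions start at $\rho=\rho_h$, where $I=P=\delta=0$. The case $\rho_h=0$ is a regular center. The case $\rho_h>0$ is a nondegenerate horizon, whose physical radius we call $r_h$.

Equations (9) and (11) give $2I\dot\nu=P^2/(2I)+\rho e^\delta(1-W)-I$. The derivative of the right side is $-2e^\delta\rho^2U$. Hence

$$
I\dot\nu=C-\int_{\rho_h}^\rho e^\delta\sigma^2U\,d\sigma,\qquad C=\tfrac12\rho_h\,[1-W(\rho_h)].\tag{13}
$$

The RC is

$$
v^2=\frac{\dot\nu+\dot\psi}{1+\dot\psi}.\tag{14}
$$

Without a black hole $\dot\nu<0$, so all the attraction comes from $\dot\psi$.

## III. EXISTENCE OF THE MONOPOLE

Call a solution *admissible* on $(\rho_h,\rho_1)$ if $I>0$, $P>0$ and $0<H<\alpha$ there. By a *monopole* we mean a solution that is admissible on $(\rho_h,\infty)$. We shall see that $f$ then increases to $1$.

### A. A priori bounds

Introduce the average

$$
\langle X\rangle(\rho)=\frac{\int_{\rho_h}^\rho e^\delta X\,d\sigma}{\int_{\rho_h}^\rho e^\delta\,d\sigma},\qquad\text{so that}\qquad \dot\chi=\frac{\langle\Gamma(1-s)\rangle}{\langle1-W\rangle}.\tag{15}
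$$

If a weight $m\ge0$ is nondecreasing on $(0,\rho)$, Chebyshev's integral inequality gives

$$
\int_0^\rho m\,\sigma^2d\sigma\ge\frac{\rho^2}3\int_0^\rho m\,d\sigma,\qquad \int_0^\rho m\ln\frac\rho\sigma\,d\sigma\le\int_0^\rho m\,d\sigma.\tag{16}
$$

For an admissible solution this applies to $m=e^\delta$ and $m=e^\delta\Gamma$, extended by zero below $\rho_h$.

Since $s/\rho^2$ decreases, $s(\sigma)\ge s(\rho)\sigma^2/\rho^2$ for $\sigma<\rho$. Thus $0<P\le[1-s(\rho)/3]\int e^\delta\Gamma\,d\sigma$, and

$$
s<3.\tag{17}
$$

Next, $q=(\alpha-H)/\Gamma$ is positive and decreasing, and $qP\to0$ at $\rho_h$. (At a regular center $q=O(\rho^{-1})$ and $P=O(\rho^2)$.) Integration by parts gives

$$
\int_{\rho_h}^\rho e^\delta(\alpha-H)(1-s)\,d\sigma=\int q\,dP=qP-\int P\,dq\ge0 .
$$

By (10), $1\ge1-W\ge1-\alpha+(\alpha-H)(1-s)$. Setting $\kappa=1/(1-\alpha)$ and using (15), we obtain

$$
1-\alpha\le\langle1-W\rangle\le1,\qquad 0<\dot\chi\le\kappa\Gamma .\tag{18}
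$$

On a finite admissible interval, therefore, $\dot\chi$ and $\delta$ are bounded and $I\ge(1-\alpha)(\rho-\rho_h)$. No singularity or outer horizon can form. Admissibility can end in only two ways.

**Overshooting.** $H$ reaches $\alpha$. At that point $s=0$ and $P'>0$, so $P$ cannot be falling to zero there. The crossing is transversal.

**Turning.** $P$ reaches zero while $H<\alpha$. If also $P'=0$, then $s=1$ and $P''=-2e^\delta\Gamma/\rho<0$, which contradicts $P>0$ just before. So $P'<0$, and this crossing is also transversal.

### B. Boundary conditions and shooting

We use a standard topological shooting argument.

**Case $\rho_h=0$.** The parameter is $a=\chi'(0)>0$. The function $H=\chi^2+O(\chi^4)$ is even and analytic. Put $\chi'=a+\rho^2y$. Then (15) is a fixed point equation for $y$ among bounded even holomorphic functions on a small disc. Its leading linear part is

$$
y\mapsto\frac2{\rho^4}\int_0^\rho d\sigma\int_0^\sigma z^2y(z)\,dz ,
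$$

which has norm $1/6$. The remaining terms are bounded, with Lipschitz constant $O(\rho^2)$. The contraction principle gives a unique regular local solution, depending smoothly on $a$ and on the coefficient of $U$.

Solutions with large $a$ overshoot. Rescaling $\rho$ by $a$ sets the slope to $1$ and replaces $U$ by $U/a^2$. In the limit $U=0$, Eq. (15) gives $\langle\Gamma\rangle\le\dot\chi\le\kappa\Gamma$ while $H\le\alpha$. As $\langle\Gamma\rangle$ is positive and increasing, $H$ crosses $\alpha$ at a finite radius. By continuity it does so for all large $a$.

Solutions with small $a$ turn. Choose $\rho_2$ so large that $H(\rho_2)\le\alpha/2$ would imply $s(\rho_2)>3$. While the solution is admissible, (18) gives $\dot\chi\le{\rm const}\cdot\chi$. For small $a$ this keeps $H<\alpha/2$ up to $\rho_2$. The solution cannot overshoot there, and by (17) it cannot remain admissible.

**Case $\rho_h>0$.** The parameter is $H_h=H(\rho_h)\in(H_0,\alpha)$, where

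$$
H_0=\max\{0,\ \alpha-2\alpha^2/(\Delta\rho_h^2)\}.
$$

On the closed interval, $s(\rho_h)\le1$ and $W(\rho_h)\le\alpha<1$. Equation (15) is then a contraction for $\chi'$ on a small disc about $\rho_h$, with constant $O(|\rho-\rho_h|)$. It gives a unique analytic local solution, smooth in $\chi(\rho_h)$. On the open interval $\chi'(\rho_h)>0$.

At $H_h=\alpha$ we also have $\chi'(\rho_h)>0$, so nearby solutions overshoot. If $H_0>0$, the solution with $H_h=H_0$ has $P'(\rho_h)=0$ and $P''(\rho_h)<0$, so nearby solutions turn. If $H_0=0$, solutions with small $H_h$ turn by the argument used for small $a$.

In both cases, turning and overshooting define disjoint nonempty open subsets of an interval. Some parameter belongs to neither. We conclude:

*For every $\xi<0$, $0<\alpha<1$ and $\rho_h\ge0$ there is a monopole.*

For any monopole, (17) gives $\alpha-H=O(\rho^{-2})$, so $f\to1$ and $W\to\alpha$. Since $\chi$ is monotone and both $\chi$ and $\dot\chi$ are bounded, $\delta$ has a finite limit, and $B\to1-\alpha$. Equation (12) then bounds $\ddot\chi$ at large $\rho$, so $\dot\chi\to0$. Thus $N$ tends to a constant and $A^{-2}=B(1+\dot\psi)^2\to1-\alpha$, as required for a deficit angle $\alpha$.

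For $\rho_h=0$, Eq. (13) also gives $\ln N={\rm const}+[\mu+o(1)]/\rho$ with $\mu>0$. The mass read from $N$ is therefore always negative, as NSS observed in their examples [4].

## IV. GRAVITATIONAL FIELD IN THE FLAT ZONE

Consider any monopole with $v_*^2\le1/100$. Then $\alpha<0.03$ and $\kappa<1.031$.

### A. Estimates

The convenient variable is $D=\Lambda(1-f^2)$. The definitions give

$$
s=\frac{r^2}{L^2}D,\qquad \frac1w=\frac1{v_*^2}+2D,\qquad \rho^2U=3v_*^2\,w\,sD,\qquad \dot\psi=wJ,\quad J\equiv-\dot D .\tag{19}
$$

Equations (8), (15) and (18) become

$$
J=\frac{\theta\,\langle\theta w(1-s)\rangle}{w\,\langle1-W\rangle},\qquad 0<J\le\kappa,\qquad \dot\psi\le\kappa v_*^2,\qquad \dot\delta\le3\kappa^2v_*^4 .\tag{20}
$$

Our task is to show that $J$ is close to $1$.

Write $r=Le^{-n}$, with $r_h<r\le L$. At $r=L$, Eq. (17) says that $D<3$. Since $|dD/d\ln r|\le\kappa$, we have

$$
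D\le D_n\equiv3+\kappa n.\tag{21}
$$

Both $D_ne^{-2n}$ and $D_n^2e^{-2n}$ decrease with $n$. Hence

$$
s\le D_ne^{-2n},\qquad\langle s\rangle\le D_ne^{-2n},\qquad sD\le9 .\tag{22}
$$

The last bound also holds for $r\ge L$, where $D\le s<3$.

Now compare the fields at $\rho$ and at $\sigma=\rho e^{-\tau}<\rho$. We have $D(\sigma)-D(\rho)\le\kappa\tau$, and $\langle\tau\rangle\le1$ by (16). From (19),

$$
0\le1-\frac{w(\sigma)}{w(\rho)}=2w(\sigma)\,[D(\sigma)-D(\rho)]\le2\kappa v_*^2\tau .
$$

Let $Y=4\Lambda f^2=4(\Lambda-D)$. Because $bH=Y/F\ge Y$, we have $1-\theta\le1-\theta^2\le1/(1+Y)$. Also $1+Y(\rho)\le[1+Y(\sigma)](1+4\kappa\tau)$, so

$$
\langle1-\theta\rangle\le\frac{1+4\kappa}{1+Y(\rho)} .
$$

For $x_i\in[0,1]$ and $s\ge0$ one has $x_1x_2x_3(1-s)\ge1-\sum_i(1-x_i)-s$. Apply this in (20) to the factors $\theta(\rho)$, $\theta(\sigma)$ and $w(\sigma)/w(\rho)$, and use $\langle1-W\rangle\le1$ and $2+4\kappa<8$. Whenever $D_n<\Lambda$, this gives

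$$
J\ge1-\frac2{\Lambda-D_n}-D_ne^{-2n}-2\kappa v_*^2 .\tag{23}
$$

By (13) and (14), the RC splits into a halo term and a black hole term:

$$
v^2=v_H^2+v_K^2,\qquad v_H^2=\frac{\dot\psi-Q}{1+\dot\psi},\qquad v_K^2=\frac{C}{I(1+\dot\psi)}.\tag{24}
$$

Here $Q$ is the repulsion due to the potential. By (18), (19) and (22),

$$
0\le Q=\frac{\langle\rho^2U\rangle}{\langle1-W\rangle}\le27\kappa v_*^4 .\tag{25}
$$

**The halo term.** From above, $v_H^2\le\kappa v_*^2\le v_*^2(1+4v_*^2)$. From below, $v_H^2\ge\dot\psi-\dot\psi^2-Q$, while (19) gives $\dot\psi/v_*^2\ge J-2\kappa v_*^2D$. Therefore

$$
\frac{v_H^2}{v_*^2}\ge1-\frac2{\Lambda-D_n}-D_ne^{-2n}-(2\kappa D_n+29\kappa+\kappa^2)\,v_*^2 .\tag{26}
$$

Note that $2\kappa<3$ and $29\kappa+\kappa^2<31$.

**The black hole term.** For $\rho_h>0$ we have the identity

$$
\frac{2(r-r_h)}{r_h}\,v_K^2=\frac{1-W(\rho_h)}{\langle1-W\rangle}\cdot\frac{\rho-\rho_h}{\int_{\rho_h}^\rho e^\delta d\sigma}\cdot\frac{r/r_h-1}{\rho/\rho_h-1}\cdot\frac1{1+\dot\psi}.
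$$

Let $p=\kappa v_*^2$, $T=\ln(r/r_h)$ and $T_0=\ln(\rho/\rho_h)$. Then $T_0\le T\le(1+p)T_0$, and the third factor lies between $1$ and $(T/T_0)e^{T-T_0}$. By (18) and (20), the logarithms of the four factors lie respectively in

$$
[-3p,3p],\qquad[-3p^2T,0],\qquad[0,p+pT],\qquad[-p,0].
$$

### B. Results

These estimates prove the main result.

*Let $\xi<0$ and $v_*^2\le1/100$. For every monopole, and every radius $r=Le^{-n}>r_h$ with $n\ge0$ and $D_n=3+n/(1-\alpha)<\Lambda$,*

$$
\boxed{\,v^2(r)=\Big(\frac1{6|\xi|}+\frac\alpha3\Big)(1+E)+\frac{r_h}{2(r-r_h)}\,e^{E_h}\,}\tag{27}
$$

*where*

$$
|E|\le\varepsilon_n\equiv\frac2{\Lambda-D_n}+D_ne^{-2n}+(3D_n+31)\,v_*^2,\qquad |E_h|\le\frac{v_*^2}{1-\alpha}\Big(4+\ln\frac r{r_h}\Big).\tag{28}
$$

*For a regular center the second term of (27) is absent.*

That second term is the Schwarzschild RC, up to the factor $e^{E_h}$. The black hole changes neither $v_*$ nor $\varepsilon_n$.

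**Length of the flat zone.** Fix $0<\varepsilon<1$ and let $\xi\to-\infty$ with $\xi^{-2}\ll\alpha\ll|\xi|^{-1}$. Then $\Lambda\to\infty$, while $\Lambda v_*^2=|\xi|\alpha\to0$ and $(\kappa-1)\Lambda\to0$. There is thus an $n_0$, depending only on $\varepsilon$, such that eventually $\varepsilon_n\le\varepsilon$ for $n_0\le n\le\Lambda-n_0$. For the regular monopole,

$$
|v^2/v_*^2-1|\le\varepsilon\quad\text{over at least }\Lambda-2n_0\text{ consecutive e-folds of }r .\tag{29}
$$

This length is essentially optimal. For a regular center, (19) and (24) give $v^2\le v_*^2|dD/d\ln r|$, and $D$ decreases from $\Lambda$ to $0$. So $v^2\ge(1-\varepsilon)v_*^2$ can hold over at most $\Lambda/(1-\varepsilon)$ e-folds.

**Example.** Take $\xi=-10^6/3$ and $\Delta=1.5\times10^{-9}$, that is, $\eta\simeq10^{14}$ GeV. Then $v_*\simeq212$ km/s and $\Lambda=1000$. Equation (28) gives $\varepsilon_n<0.005$ for $4\le n\le400$.

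### C. Stability of the circular orbits

*Wherever (27) applies with $\varepsilon_n<1$ and $r\ge4r_h$, circular orbits exist and are stable.*

To see this, write $\ell^2=r^2{\cal N}/{\cal M}$, where

$$
{\cal N}=I(\dot\nu+\dot\psi)=I\dot\nu+\frac{\theta P}{\sqrt6},\qquad {\cal M}=I(1-\dot\nu)=\int_{\rho_h}^\rho e^\delta(1-H)\,d\sigma-C .
$$

Equation (27) gives ${\cal N}>0$. Since $\theta'P>0$,

$$
{\cal N}'\ge e^\delta w\,[\theta^2(1-s)-3v_*^2sD]\ge e^\delta w\,(1-\varepsilon_n)>0 .
$$

The bounds (20) give $\rho\ge3.9\rho_h$ and $\int e^\delta d\sigma\ge(\rho e^\delta-\rho_h)/(1+3\kappa^2v_*^4)$. Hence

$$
{\cal M}\ge0.96\,(\rho e^\delta-\rho_h)-\tfrac12\rho_h>\tfrac12\rho e^\delta\ge\tfrac12\rho{\cal M}' .
$$

It follows that $0<v^2<1$ and $d\ln\ell^2/d\ln\rho>2-\rho{\cal M}'/{\cal M}>0$.

### D. The outer edge

Let $x=r/L$, and consider any sequence of monopoles with $\Lambda\to\infty$, $v_*\to0$ and $r_h/L\to0$. By (17), (20) and (21), a subsequence of the functions $D$ converges locally uniformly on $x>0$ to some ${\cal D}$. This limit is $O(|\ln x|)$ at zero and $O(x^{-2})$ at infinity.

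On compact intervals, $\theta\to1$, $w/v_*^2\to1$, $\langle1-W\rangle\to1$, and $e^\delta d\rho$ becomes proportional to $dx$. A small neighborhood of $x=0$ contributes uniformly little to the average in (20), because the weight is nondecreasing and $|1-s|<2$. Equation (20) therefore tends to

$$
-x\frac{d{\cal D}}{dx}=\frac1x\int_0^x(1-z^2{\cal D})\,dz,\qquad\text{so that}\qquad \frac{d^2(x{\cal D})}{dx^2}-x{\cal D}=-\frac1x .
$$

The only solution with $x{\cal D}\to0$ at both ends is $x{\cal D}=\cosh x\,{\rm Shi}\,x-\sinh x\,{\rm Chi}\,x$, where Shi and Chi are the hyperbolic sine and cosine integrals. The whole sequence thus converges, and by (25), locally uniformly,

$$
\frac{v_H^2}{v_*^2}\longrightarrow-x\frac d{dx}\left[\frac{\cosh x\,{\rm Shi}\,x-\sinh x\,{\rm Chi}\,x}{x}\right].\tag{30}
$$

This curve tends to $1$ as $x\to0$ and falls as $2/x^2$ at large $x$. The limiting equation is the one that governs the linear massive dilaton cloud of [13]. Here it arises from the monopole field itself.

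## V. UNIQUENESS AND RADIAL STABILITY

We now drop the restriction on $v_*$ and assume only $\xi<0$ and $\alpha\le1/6$. For minimal coupling, radial stability has been tested numerically [15]. Here an explicit positive function makes the Jacobi criterion applicable.

Let $\zeta$ and $B_1$ be spherically symmetric perturbations of $\chi$ and $B$. The two linearized Einstein constraints state that $\rho e^\delta B_1+P\zeta$ is independent of $\rho$ and $t$. This constant vanishes for a regular center. For a black hole it represents a static change of $\rho_h$, which we hold fixed. So $B_1=-B\dot\chi\,\zeta$. Linearizing the time-dependent form of (12) then gives

$$
\frac{\rho^2}{e^{2\delta}B}\,\partial_t^2\zeta+{\cal S}\zeta=0,\qquad {\cal S}\zeta=-e^{-\delta}(\rho I\zeta')'+\big[W_{\chi\chi}+2W_\chi\dot\chi-(1-W)\dot\chi^2\big]\zeta .\tag{31}
$$

Apply ${\cal S}$ to $\Gamma$. Using (12) and $W_{\chi\chi}=\Gamma_\chi(1-s)+s\Gamma^2/(\alpha-H)$, we find

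$$
\frac{{\cal S}\Gamma}\Gamma=s\Gamma\left[\frac\Gamma{\alpha-H}-2\dot\chi\right]+\dot\chi\left[2\Gamma-\Big(1-W+B\frac{\Gamma_{\chi\chi}}\Gamma\Big)\dot\chi\right].\tag{32}
$$

From (7),

$$
\frac{\Gamma_{\chi\chi}}\Gamma=\frac12\frac{d^2\Gamma^2}{dH^2}=\frac23-\frac{4b\,(1+2\xi/b)^2}{(1+bH)^3}\le\frac23 .
$$

We also have $W\ge0$, $B\le1$ and, by (18), $\dot\chi\le6\Gamma/5$. The first bracket in (32) is therefore positive and the second is nonnegative. Thus ${\cal S}\Gamma>0$.

**Stability.** For compactly supported perturbations, and by closure for all those of finite energy, the conserved energy of (31) is

$$
\int\left[\frac{\rho^2}{e^\delta B}(\partial_t\zeta)^2+\rho I\,\Gamma^2\big((\zeta/\Gamma)'\big)^2+e^\delta\,\frac{{\cal S}\Gamma}\Gamma\,\zeta^2\right]d\rho .
$$

It is positive, so there is no exponentially growing mode.

**Uniqueness.** Let $k$ be the shooting parameter and $\zeta=\partial\chi/\partial k$. Then ${\cal S}\zeta=0$, which can be written

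$$
\big[\rho I\,\Gamma^2(\zeta/\Gamma)'\big]'=e^\delta\zeta\,{\cal S}\Gamma .
$$

At $\rho_h$ the bracket vanishes and $\zeta/\Gamma$ is positive. The inequality ${\cal S}\Gamma>0$ used only admissibility. So $\zeta/\Gamma$ increases, and $\zeta$ and $\zeta'$ are positive, as long as the solution is admissible.

Suppose that $k_1<k_2$ both give monopoles. The radius at which admissibility ends is lower semicontinuous in $k$. If it were finite somewhere in $[k_1,k_2]$, it would attain a minimum $\rho_1$ at some $k$. Up to $\rho_1$ we would then have $\chi'_k\ge\chi'_{k_1}>0$ and $\chi_k\le\chi_{k_2}$, which excludes both turning and overshooting at $\rho_1$.

All these solutions are therefore monopoles, and $\chi_{k_2}-\chi_{k_1}$ is positive and increasing. This is impossible, since both fields have the same limit. We conclude:

*For $\xi<0$, $0<\alpha\le1/6$ and each $\rho_h\ge0$, the monopole is unique and linearly stable against spherically symmetric perturbations.*

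This covers every solution of Sec. IV, as well as the NSS example $\xi=-2$, $\alpha=0.125$.

## VI. BENDING OF LIGHT IN THE FLAT ZONE

Take a regular monopole with $v_*^2\le1/100$. Light rays are the same in $g$ and $\tilde g$. The function $\beta=\rho e^{-\nu}$ increases, because $\dot\nu=-Q\le0$. A ray with closest approach $r_0$, where $\beta=\beta_0$, sweeps the angle

$$
\Theta=2\int_{\beta_0}^\infty\frac1{\sqrt B\,(1+Q)}\;\frac{d\beta}{\beta\sqrt{\beta^2/\beta_0^2-1}} .
$$

Without the first factor this expression equals $\pi$.

By (20), $B=\langle1-W\rangle[1+O(v_*^4)]$. Since $\alpha-H=6v_*^2wD$, Eqs. (16) and (18) give

$$
0\le\langle1-W\rangle-(1-\alpha)\le\langle\alpha-H\rangle\le6v_*^4(D+\kappa).
$$

For $r_0=Le^{-n}\le L$, Eqs. (21) and (25) then yield, with an absolute implied constant,

$$
\Theta-\pi=\frac{\pi\alpha}2+O(v_*^4D_n).\tag{33}
$$

At leading order the deflection is independent of the impact parameter, as it is for an isothermal halo. An isothermal halo of velocity $v_*$, however, deflects light by $2\pi v_*^2$. The ratio of the leading terms is

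$$
\frac{\alpha}{4v_*^2}=\frac32|\xi|\Delta<\frac34 ,\tag{34}
$$

where the inequality is the condition that $F$ be positive in the vacuum.

## VII. CONCLUSIONS

The nonminimal monopole can produce a truly flat RC without any change to its Lagrangian. The solutions are regular, or surround a black hole, and they are unique and radially stable. Their circular orbits in the flat zone are stable, and the height, length and outer shape of that zone are given by (27)–(30). The flat zone begins well inside the radius at which $f$ approaches $1$, so it is not visible in approximations that set $f=1$.

These results do not make (1) a realistic model of galaxies, and they identify what is missing.

1. The velocity $v_*$ is fixed by the Lagrangian. NSS hoped that the curvature coupling would correlate the halo with the mass of its host, as the Tully–Fisher relation [16] requires. Equation (27) shows that in the flat regime it does not do so when that mass is a central black hole. We have not treated extended baryonic matter.
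2. By (34), lensing falls short of the isothermal value by more than a quarter.
3. A radius $L$ of order a megaparsec needs a tiny self-coupling, $\lambda\sim10^{-101}$ in our example.
4. In the flat zone the radial field couples to matter with $d\psi/d\chi\simeq1/\sqrt6$, as in $f(R)$ gravity. Such a coupling conflicts with solar system tests unless it is screened [17].

Nonspherical stability also remains open. More general curvature couplings, as envisaged in [5], are the natural place to address these difficulties.

## REFERENCES

[1] V. C. Rubin, W. K. Ford and N. Thonnard, Astrophys. J. **238**, 471 (1980).

[2] M. Barriola and A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).

[3] D. Harari and C. Loustó, Phys. Rev. D **42**, 2626 (1990).

[4] U. Nucamendi, M. Salgado and D. Sudarsky, "Nonminimal global monopoles and bound orbits," gr-qc/0002001.

[5] U. Nucamendi, M. Salgado and D. Sudarsky, "An alternative approach to the galactic dark matter problem," gr-qc/0011049.

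[6] A. Marunović and M. Murković, Class. Quantum Grav. **31**, 045010 (2014).

[7] G. D. Reid and M. W. Choptuik, Phys. Rev. D **93**, 044022 (2016); arXiv:2308.09781.

[8] T. Tamaki and N. Sakai, "Properties of global monopoles with an event horizon," gr-qc/0309068.

[9] T. R. P. Caramês, "Nonminimal global monopole," arXiv:2307.13939.

[10] A. Barros and C. Romero, Phys. Rev. D **56**, 6688 (1997).

[11] T. H. Lee and B. J. Lee, Phys. Rev. D **69**, 127502 (2004).

[12] "Global monopoles in Horndeski theory," Eur. Phys. J. C (2025), doi:10.1140/epjc/s10052-025-14524-z.

[13] O. Dando and R. Gregory, "Global monopoles in dilaton gravity," gr-qc/9709029.

[14] D. S. Salopek, J. R. Bond and J. M. Bardeen, Phys. Rev. D **40**, 1753 (1989); F. Bezrukov and M. Shaposhnikov, Phys. Lett. B **659**, 703 (2008).

[15] D. Maison and S. L. Liebling, gr-qc/9908038; H. Watabe and T. Torii, gr-qc/0307074.

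[16] R. B. Tully and J. R. Fisher, Astron. Astrophys. **54**, 661 (1977).

[17] T. Chiba, Phys. Lett. B **575**, 1 (2003).
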